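\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Bach-flat Miao-Tam critical metrics]{A short proof of the rigidity of Bach-flat critical metrics of the volume functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Barros, Di\'ogenes and Ribeiro: a critical metric of the volume functional on a simply connected compact $4$-manifold with round boundary is a geodesic ball in a space form, provided a weighted integral of its Bach tensor is nonnegative. If the metric were not Einstein, its traceless Ricci tensor would produce a function that is constant on the boundary and has no critical point. The proof uses neither conformal flatness, nor analyticity, nor any classification theorem. It works in every dimension and needs only that the boundary be connected.
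\end{abstract}

\maketitle

\section{Introduction}

Distinguished metrics on a manifold often arise as critical points of a Riemannian functional. On a compact manifold with boundary, Miao and Tam \cite{MT1,MT2} considered the volume functional on the metrics with a given constant scalar curvature and a given boundary metric; see also Corvino, Eichmair and Miao \cite{CEM}. The Euler-Lagrange equation of this problem leads to the following notion, for which we keep the terminology of \cite{BDR}.

\begin{definition}
Let $(M^n,g)$, $n\ge3$, be a compact connected Riemannian manifold with nonempty smooth boundary, and let $f$ be a smooth function on $M$ with $f^{-1}(0)=\partial M$. We call $(M^n,g,f)$ a Miao-Tam critical metric if
\begin{equation}\label{MT}
-(\Delta f)g+\Hess f-f\Ric=g.
\end{equation}
\end{definition}

The model examples are geodesic balls in the simply connected space forms $\mathbb R^n$, $\mathbb H^n$ and $\mathbb S^n$, whose curvature we do not normalize. Miao and Tam \cite{MT2} showed that there are no other Einstein examples. They also classified the locally conformally flat ones, and deduced that these are geodesic balls when $M$ is simply connected and $\partial M$ is a round sphere.

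Both Einstein and locally conformally flat metrics have vanishing Bach tensor. For $n\ge4$ this tensor is given in terms of the Weyl tensor $W$ by
\begin{equation}\label{bachdef}
B_{ij}=\frac1{n-3}\nabla_k\nabla_lW_{ikjl}+\frac1{n-2}R_{kl}W_{ikjl},
\end{equation}
and for $n=3$ one sets $B_{ij}=\nabla_kC_{kij}$, where $C$ is the Cotton tensor. Adapting the work of Cao and Chen \cite{CC} on Ricci solitons, Barros, Di\'ogenes and Ribeiro obtained the following result.

\begin{theorem}[Barros-Di\'ogenes-Ribeiro, \cite{BDR}]\label{thmBDR}
Suppose that $(M^4,g,f)$ is a simply connected Miao-Tam critical metric, that $\partial M$ is isometric to a round sphere, and that $\int_Mf^2B(\nabla f,\nabla f)\,dM_g\ge0$. Then $(M^4,g)$ is isometric to a geodesic ball in $\mathbb R^4$, $\mathbb H^4$ or $\mathbb S^4$.
\end{theorem}

Their proof first shows that an auxiliary $3$-tensor $T$ vanishes. A study of the level sets of $f$ then gives $C=0$, and four-dimensional algebra together with analyticity gives $W=0$. The conclusion comes from the conformally flat classification in \cite{MT2}, which in turn requires an analysis of warped product solutions and of their behavior at the critical set of $f$. Baltazar, Batista and Bezerra \cite{BBB} treated Bach-flat critical metrics in all dimensions by combining the lemmas of \cite{BDR} with the global argument of \cite{MT2}. Kim and Shin \cite{KS} reduced the four-dimensional case with harmonic curvature to the conformally flat one. More recently, Coimbra, Di\'ogenes and Ribeiro \cite{CDR} handled complete Bach-flat manifolds without boundary by extending a local warped product structure to a global one.

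Here we replace everything that follows the vanishing of $T$ by a short direct argument. Neither the dimension nor the roundness of the boundary plays a role in it, so we prove Theorem \ref{thmBDR} in the following form.

\begin{theorem}\label{thmA}
Suppose that $(M^n,g,f)$, $n\ge3$, is a simply connected Miao-Tam critical metric with connected boundary, and that
\[
\int_Mf^2B(\nabla f,\nabla f)\,dM_g\ge0.
\]
Then $(M^n,g)$ is isometric to a geodesic ball in $\mathbb R^n$, $\mathbb H^n$ or $\mathbb S^n$.
\end{theorem}

\begin{corollary}\label{corA}
Every simply connected Bach-flat Miao-Tam critical metric with connected boundary is isometric to a geodesic ball in $\mathbb R^n$, $\mathbb H^n$ or $\mathbb S^n$.
\end{corollary}

Corollary \ref{corA} is contained in \cite[Section 3]{BBB} when the boundary is round or the first Dirichlet eigenvalue of $(n-1)\Delta+R$ is nonnegative. Our contribution is therefore the proof, which runs as follows. The hypothesis forces the traceless Ricci tensor to have the form $\lambda(n\,\xi\otimes\xi-g)$ with $|\xi|=1$. Where $\lambda\ne0$, the contracted Bianchi identity shows that $X=|\lambda|^{-1/n}\xi$ is a closed conformal vector field. Such a field cannot blow up at finite distance, so $\lambda$ vanishes either everywhere or nowhere. In the second case $X$ is the gradient of a function that is constant on $\partial M$ and has no critical point, which is absurd.

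Several ingredients come from earlier work, although we prove all of them. Lemmas \ref{lemId}, \ref{lemSq} and \ref{lemInt} are a scalar version of the argument for $T=0$ in \cite{BDR}, which goes back to \cite{CC}; see also Qing and Yuan \cite{QY}. The exponent $-1/n$ is suggested by the warped products of Derdzi\'nski \cite{De}, Kobayashi \cite{Ko} and Miao and Tam \cite[Remark 3.1]{MT2}, whose traceless Ricci tensor scales like the power $-n$ of the warping function. The linear system satisfied by a closed conformal field is classical. Lemma \ref{lemBall} is the Einstein case \cite[Theorem 1.1]{MT2}, which we prove by the method of Obata \cite{Ob}. The step that we have not found in the literature is Proposition \ref{propE}, where $X$ takes the place of the classification.

The same proposition also gives the three-dimensional theorem of \cite{BDR}, again for any connected boundary.

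\begin{theorem}\label{thmB}
Suppose that $(M^3,g,f)$ is a simply connected Miao-Tam critical metric with connected boundary, and that $(\dv B)(\nabla f)=0$ on $M$. Then $(M^3,g)$ is isometric to a geodesic ball in $\mathbb R^3$, $\mathbb H^3$ or $\mathbb S^3$.
\end{theorem}

\section{Preliminaries and Key Lemmas}

Throughout this section $(M^n,g,f)$ is a Miao-Tam critical metric; no sign is imposed on $f$. We identify vectors with $1$-forms, work in orthonormal frames, sum over repeated indices and write $f_i=\nabla_if$. Our curvature convention is fixed by the Ricci identity
\[
\nabla_i\nabla_jX_k-\nabla_j\nabla_iX_k=R_{ijkl}X_l,\qquad R_{jl}=R_{ijil}.
\]

The divergence of \eqref{MT} is $f\nabla R=0$, so the scalar curvature is a constant $R=n(n-1)\kappa$. Hence the traceless Ricci tensor $E=\Ric-(n-1)\kappa g$ satisfies $\dv E=0$. Eliminating $\Delta f$ by means of the trace of \eqref{MT}, we obtain
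\begin{equation}\label{hess}
\Hess f=fE+hg,\qquad h=-\kappa f-\frac1{n-1}.
\end{equation}
For a unit speed curve $c$ in $\partial M$ this gives $0=(f\circ c)''=-\frac1{n-1}+\langle\nabla f,\nabla_{c'}c'\rangle$. Therefore
\begin{equation}\label{bdry}
\nabla f\ \text{ is a nowhere vanishing normal field along }\partial M.
\end{equation}

In this notation the curvature decomposition and the Cotton tensor are
\begin{align}
R_{ijkl}&=W_{ijkl}+\frac{E_{ik}g_{jl}+E_{jl}g_{ik}-E_{il}g_{jk}-E_{jk}g_{il}}{n-2}+\kappa(g_{ik}g_{jl}-g_{il}g_{jk}),\label{weyl}\\
C_{ijk}&=\nabla_iE_{jk}-\nabla_jE_{ik}.\notag
\end{align}
Both $W$ and $C$ are trace-free, and $W=0$ if $n=3$. For $n\ge4$ the second Bianchi identity gives the standard formula $\nabla_lW_{ijkl}=-\frac{n-3}{n-2}C_{ijk}$. Thus, for all $n\ge3$,
\begin{equation}\label{bach}
(n-2)B(\nabla f,\nabla f)=(\nabla_iC_{ijk})f_jf_k+W_{ijkl}E_{ik}f_jf_l.
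\end{equation}

We shall work with the function
\[
Q=\frac{(n-1)|E|^2|\nabla f|^2-n|E(\nabla f)|^2}{n-2}.
\]
It is a constant multiple of the quantity $|T|^2$ in \cite{BDR}, but we will not need this fact.

\begin{lemma}\label{lemId}
We have $Q=fC_{ijk}E_{ik}f_j-W_{ijkl}E_{ik}f_jf_l$.
\end{lemma}

\begin{proof}
By \eqref{hess} and the Ricci identity,
\[
R_{ijkl}f_l=fC_{ijk}+f_iE_{jk}-f_jE_{ik}-\kappa(f_ig_{jk}-f_jg_{ik}).
\]
We compute $R_{ijkl}E_{ik}f_jf_l$ first from this equation and then from \eqref{weyl}:
\begin{align*}
R_{ijkl}E_{ik}f_jf_l
&=fC_{ijk}E_{ik}f_j+|E(\nabla f)|^2-|E|^2|\nabla f|^2-\kappa E(\nabla f,\nabla f),\\
R_{ijkl}E_{ik}f_jf_l
&=W_{ijkl}E_{ik}f_jf_l+\frac{|E|^2|\nabla f|^2-2|E(\nabla f)|^2}{n-2}-\kappa E(\nabla f,\nabla f).
\end{align*}
Subtracting gives the lemma.
\end{proof}

\begin{lemma}\label{lemSq}
We have $Q\ge0$. At a point where $Q=0$ and $\nabla f\ne0$, there is a number $\lambda$ such that
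\begin{equation}\label{form}
E=\lambda(n\,\xi\otimes\xi-g)
\end{equation}
with $\xi=\nabla f/|\nabla f|$.
\end{lemma}

\begin{proof}
Clearly $Q=0$ at the critical points of $f$. At a regular point, take an orthonormal basis with $e_1=\xi$ and put $\lambda=E_{11}/(n-1)$. Since $\sum_{a\ge2}E_{aa}=-(n-1)\lambda$, expanding the definition of $Q$ gives
\[
Q=|\nabla f|^2\Big(\sum_{a\ge2}E_{1a}^2+\frac{n-1}{n-2}\sum_{a,b\ge2}(E_{ab}+\lambda g_{ab})^2\Big).
\]
Both assertions follow.
\end{proof}

We come to the main step.

\begin{proposition}\label{propE}
If $Q\equiv0$, $M$ is simply connected and $\partial M$ is connected, then $E\equiv0$.
\end{proposition}

\begin{proof}
Suppose that the open set $\Omega=\{E\ne0\}\subset M$ is not empty. The regular points of $f$ are dense in $\Omega$, because \eqref{hess} gives $fE=0$ on any open set where $f$ is constant, and $f\neq0$ in the interior of $M$. By Lemma \ref{lemSq} and continuity, $E$ has the form \eqref{form} at every point of $\Omega$, for some $\lambda\ne0$ and some unit vector $\xi$. The formulas
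\[
\tr E^3=n(n-1)(n-2)\lambda^3,\qquad n\,\xi\otimes\xi=g+E/\lambda
\]
show that $\lambda$ and the line bundle $L=\mathbb R\xi$ are well defined and smooth on $\Omega$. Moreover, $\nabla f$ is a section of $L$.

\smallskip
\emph{Step 1: a closed conformal field.}
Let $\xi$ be a local unit section of $L$. Write $\nabla f=a\xi$, and $v^\perp=v-\langle v,\xi\rangle\xi$ for a tangent vector $v$. By \eqref{hess} and \eqref{form}, the component of $\nabla_v\nabla f$ orthogonal to $\xi$ is
\[
a\nabla_v\xi=(h-f\lambda)v^\perp .
\]
Consequently
\[
\nabla_v\xi=\mu v^\perp,\qquad\text{where }\ \mu=\frac{\dv\xi}{n-1},
\]
on the dense set where $a\ne0$, and hence everywhere. In particular $\nabla_\xi\xi=0$, and the equation $\dv E=0$ becomes
\[
\nabla\lambda=n\big(\xi(\lambda)+(n-1)\mu\lambda\big)\xi .
\]
The inner product with $\xi$ gives $\xi(\lambda)=-n\mu\lambda$, so $\nabla\lambda=-n\mu\lambda\,\xi$. Thus $r=|\lambda|^{-1/n}$ satisfies $\nabla r=r\mu\,\xi$. Setting $X=r\xi$ and $\varphi=r\mu$, we find
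\begin{equation}\label{conf}
\nabla_vX=r\mu\langle v,\xi\rangle\xi+r\mu\,v^\perp=\varphi v .
\end{equation}

\smallskip
\emph{Step 2: $\Omega=M$.}
By \eqref{conf} and the traced Ricci identity, $(n-1)\nabla\varphi=-\Ric(X)$. The positive function $w=|X|^2+\varphi^2$ does not depend on the sign of $\xi$, so it is defined on all of $\Omega$, and
\[
|\nabla w|=2|\varphi|\,\Big|X-\frac{\Ric(X)}{n-1}\Big|\le\big(1+\max_M|\Ric|\big)\,w .
\]
Hence $\log w$ is bounded along every path of finite length in $\Omega$. If $E$ had a zero, we could follow a smooth path from a point of $\Omega$ until it first meets a zero of $E$. Along this path $w\ge|\lambda|^{-2/n}\to\infty$, which is impossible.

\smallskip
\emph{Step 3: the contradiction.}
Since $\Omega=M$ is simply connected, $L$ has a global unit section. So $X$ is defined on all of $M$ and vanishes nowhere. By \eqref{conf} it is a closed $1$-form, whence $X=\nabla u$ for a smooth function $u$ on $M$. By \eqref{bdry}, $L$ is normal to $\partial M$, so $u$ is constant on the connected manifold $\partial M$. But then $u$ attains its maximum or its minimum at an interior point, and $X$ vanishes there.
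\end{proof}

The Einstein case only requires polar coordinates.

\begin{lemma}\label{lemBall}
If $E\equiv0$, then $(M^n,g)$ is isometric to a geodesic ball in the simply connected space form of curvature $\kappa$.
\end{lemma}

\begin{proof}
Now $\Hess f=hg$. Let $p$ be a maximum point of $|f|$. It is an interior critical point of $f$; put $\ell=d(p,\partial M)$. Every unit speed geodesic $\gamma$ from $p$ is defined on $[0,\ell]$, and $F=f\circ\gamma$ solves
\[
F''=-\kappa F-\frac1{n-1},\qquad F(0)=f(p),\qquad F'(0)=0 .
\]
Thus $F$ does not depend on $\gamma$. One of these geodesics ends on $\partial M=f^{-1}(0)$, so $\ell$ is the first positive zero of $F$, and all of them end on $\partial M$. Integrating $\nabla_{\gamma'}\nabla f=F''\gamma'$ gives
\begin{equation}\label{radial}
\nabla f(\gamma(t))=F'(t)\gamma'(t).
\end{equation}
In particular $F'(\ell)\ne0$, by \eqref{bdry}. Also $F'=F''(0)\sn_\kappa$, where $\sn_\kappa$ is the solution of $y''+\kappa y=0$ with $y(0)=0$, $y'(0)=1$. If $\kappa>0$, the solution $F$ is even and $2\pi/\sqrt\kappa$-periodic on $\mathbb R$, so $\ell\le\pi/\sqrt\kappa$. In all cases, then, $F'\ne0$ on $(0,\ell]$. For $t>0$ the point $\gamma(t)$ therefore determines $t$ through the value of $f$, and then $\gamma'(t)$ through \eqref{radial}. Hence $\exp_p$ is injective on the closed ball $D\subset T_pM$ of radius $\ell$.

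Let $J$ be the variation field of a family of unit speed geodesics from $p$. Differentiating \eqref{radial} along the family gives $F''J=F'J'$. So $J/\sn_\kappa$ is parallel and $|J(t)|=\sn_\kappa(t)|J'(0)|$. By the Gauss lemma,
\[
\exp_p^*g=dt^2+\sn_\kappa^2(t)\,g_{\mathbb S^{n-1}}\quad\text{on }D.
\]
Thus $\exp_p$ embeds a closed geodesic ball of the space form isometrically into $M$, taking boundary to boundary. Its image is open and closed, so it is all of $M$.
\end{proof}

It remains to relate $Q$ to the Bach tensor.

\begin{lemma}\label{lemInt}
We have $\displaystyle (n-2)\int_Mf^2B(\nabla f,\nabla f)\,dM_g=-\int_Mf^2Q\,dM_g$.
\end{lemma}

\begin{proof}
Put $Z_i=f^2C_{ijk}f_jf_k$. Since $C_{ijk}$ is trace-free and skew in $i,j$, equation \eqref{hess} gives
\[
\dv Z=f^2\big((\nabla_iC_{ijk})f_jf_k+fC_{ijk}E_{ik}f_j\big).
\]
By \eqref{bach} and Lemma \ref{lemId}, the right-hand side is $f^2\big((n-2)B(\nabla f,\nabla f)+Q\big)$. As $Z=0$ on $\partial M$, its integral vanishes.
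\end{proof}

\section{Proof of the Results}

\subsection{Proof of Theorem \ref{thmA}}
\begin{proof}
The hypothesis and Lemma \ref{lemInt} give $\int_Mf^2Q\,dM_g\le0$. Since $Q\ge0$ by Lemma \ref{lemSq} and $f\ne0$ in the interior of $M$, we get $Q\equiv0$. Then $E\equiv0$ by Proposition \ref{propE}, and Lemma \ref{lemBall} shows that $(M^n,g)$ is a geodesic ball.
\end{proof}

Theorem \ref{thmBDR} and Corollary \ref{corA} are special cases. The two topological hypotheses were used only in Step 3 of Proposition \ref{propE}, and the conformally flat, non-Einstein examples of \cite[Section 3]{MT2} show that neither can be dropped. The warped products $I\times\mathbb S^{n-1}$ constructed there are simply connected but have two boundary components. Their $\mathbb Z_2$-quotients have connected round boundary but are not simply connected.

\subsection{Proof of Theorem \ref{thmB}}
\begin{proof}
We compute the divergence of $B$ as in \cite[Section 4]{CCCMM} and \cite{BDR}. Using in turn the skew-symmetry of $C$, the Ricci identity, and \eqref{weyl} with $n=3$ and $W=0$, we get
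\[
\nabla_jB_{jk}=\tfrac12(\nabla_j\nabla_i-\nabla_i\nabla_j)C_{ijk}=-\tfrac12R_{ijkl}C_{ijl}=C_{ikl}E_{il}.
\]
Lemma \ref{lemId} now reads $Q=f\,(\dv B)(\nabla f)$. Hence $Q\equiv0$, and we conclude by Proposition \ref{propE} and Lemma \ref{lemBall}.
\end{proof}

\end{document}
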